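\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\NA}{NA}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title[Norm-attaining operators into $H^\infty$]{Norm-Attaining Operators into $H^\infty$ and Other Uniform Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the norm-attaining operators from $X$ into $H^\infty$ are dense
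whenever $X$ has the analytic Radon--Nikod\'ym property, and that
$(X,H^\infty)$ has the Bishop--Phelps--Bollob\'as property when $X$ is the
predual of a von Neumann algebra. Density fails for a renorming of
$c_0(\ell_1)$, so $H^\infty$, unlike $L^\infty$, does not have Lindenstrauss's
property~B. We also determine all uniform algebras with property~B.
\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps~\cite{BP} proved that every continuous linear functional on
a Banach space is a norm limit of functionals that attain their norm.
Bollob\'as~\cite{Bol} added control of the point at which the norm is attained.
Lindenstrauss~\cite{Lin} showed that the analogous statement for operators is
false in general and singled out the ranges for which it is true. Its
quantitative form is due to Acosta, Aron, Garc\'ia, and Maestre~\cite{AAGM}.

\begin{definition}
Let $\NA(X,Y)$ be the set of norm-attaining operators in $\LL(X,Y)$. The space
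$Y$ has \emph{property~B} if $\NA(X,Y)$ is dense in $\LL(X,Y)$ for every Banach
space $X$. The pair $(X,Y)$ has the \emph{Bishop--Phelps--Bollob\'as property}
(BPBp) if each $\eps\in(0,1)$ admits $\eta(\eps)>0$ as follows: if
$\|T\|=\|x_0\|=1$ and $\|Tx_0\|>1-\eta(\eps)$, then there are $S$ and $u$ with
$\|S\|=\|u\|=\|Su\|=1$, $\|u-x_0\|<\eps$, and $\|S-T\|<\eps$.
\end{definition}

Bourgain~\cite{Bou} proved that $\NA(X,Y)$ is dense for every $Y$ when $X$ has
the Radon--Nikod\'ym property. Without this property, the answer depends on the
range. Schachermayer~\cite{Sch} showed that $\NA(L^1[0,1],C[0,1])$ is not dense.
For the pair $(L^1,L^\infty)$, Finet and Pay\'a~\cite{FP} proved density and
Aron, Choi, Garc\'ia, and Maestre~\cite{ACGM} proved the BPBp. Recently,
Amrutam, Dey, Liu, and Monika~\cite{ADLM} proved that $(X,C(L))$ has the BPBp
for every $X$ when $L$ is an extremally disconnected compact space. In
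particular, $L^\infty$ has property~B.

For algebras of analytic functions, Cascales, Guirao, and Kadets~\cite{CGK}
proved a Bishop--Phelps--Bollob\'as theorem for Asplund operators into any
uniform algebra. This extends the theorem of Aron, Cascales, and
Kozhushkina~\cite{ACK} on $C_0(L)$. Bala, Dhara, Sarkar, and
Sensarma~\cite{BDSS} obtained the BPBp for the pair $(H^\infty,H^\infty)$.

The algebra $H^\infty$ of the unit disc is the natural next test for the theorem
of~\cite{ADLM}. Like $L^\infty$, it is a dual space, and its Shilov boundary is
the spectrum of $L^\infty$, which is extremally disconnected. We show that here
the answer depends on the complex geometry of the domain. A complex Banach space
$X$ has the \emph{analytic Radon--Nikod\'ym property} (ARNP) if every bounded
analytic map from the disc into $X$ has radial limits almost everywhere. This
isomorphic property is weaker than the Radon--Nikod\'ym property. It holds for
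Banach lattices that do not contain $c_0$~\cite{BD}, such as $L^1$, and for
preduals of von Neumann algebras~\cite{HP}.

\begin{maintheorem}\label{thm:H}
Let $X$ denote a complex Banach space.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $X$ has the ARNP, then $\NA(X,H^\infty)$ is dense in $\LL(X,H^\infty)$.
\item If $X$ is the predual of a von Neumann algebra, then $(X,H^\infty)$ has
the BPBp.
\item There is a space $X$ isomorphic to $c_0(\ell_1)$ such that
$\NA(X,H^\infty)$ is not dense. Thus $H^\infty$ fails property~B, even for
separable domains.
\end{enumerate}
\end{maintheorem}

The obstruction in (iii) is present in every uniform algebra that is not
self-adjoint on a dense part of its Shilov boundary. This leads to a complete
classification.

\begin{maintheorem}\label{thm:A}
Let $A$ be a uniform algebra with Shilov boundary $K$. The following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
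\item $A$ has property~B.
\item $(X,A)$ has the BPBp with $\eta(\eps)=\eps^2/2$ for every complex Banach
space $X$.
\item Every nonempty open subset of $K$ contains a nonempty clopen extremally
disconnected set $L$ such that $C(L)\subseteq A$.
\end{enumerate}
\end{maintheorem}

Here functions on $L$ are extended by zero. Condition (iii) puts the idempotents
$1_L$ in $A$. Hence property~B fails for every uniform algebra $A\ne\C$ without
nontrivial idempotents. This includes the disc, ball, and polydisc algebras, and
$H^\infty(\Omega)$ for every bounded domain $\Omega\subseteq\C^n$.

The implication (iii)$\Rightarrow$(ii) is a short deduction from~\cite{ADLM}.
For the converse, we use norm attainment to approximate complex conjugation
locally by an operator with values in $A$. For Theorem~\ref{thm:H}(i), we use
Hahn--Banach duality to construct a Hardy martingale whose limit, after a
summable correction, is a norming point for a nearby operator. Convergence of
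analytic martingales was used for perturbed optimization by Ghoussoub,
Lindenstrauss, and Maurey~\cite{GLM}. Other borrowed ideas are credited where
they occur.

\section{Notation and Preliminaries}\label{sec:pre}

All Banach spaces are complex, and $B_X$ is the closed unit ball of $X$. We write
$\D$ for the open unit disc, $\T$ for the circle, and $m$ for normalized Lebesgue
measure on $\T$. Functions in $H^\infty$ are identified with their boundary
values. The symbol $\EE$ denotes integration on $\T^{\mathbb N}$.

A uniform algebra $A$ is regarded as a closed unital point-separating subalgebra
of $C(K)$, where $K$ is its Shilov boundary. If $O\subseteq K$ is nonempty and
open, then $K\setminus O$ is not a boundary. Taking powers, for each $\delta>0$
we find $h\in A$ such that
\begin{equation}\label{eq:peak}
\|h\|=1,\qquad 1\in h(K),\qquad |h|\le\delta\text{ on }K\setminus O.
\end{equation}
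A set $F\subseteq K$ is \emph{antisymmetric} if every function in $A$ that is
real on $F$ is constant on $F$. A \emph{Hardy martingale} is a martingale $(M_n)$
on $\T^{\mathbb N}$ such that $M_n-M_{n-1}$, as a function of the $n$th
coordinate $\zeta_n$, has only Fourier coefficients of positive index.

We use the following known results.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F:ADLM} \cite[Theorem~1]{ADLM} Let $L$ be a nonempty extremally
disconnected compact Hausdorff space and $0<\eps<1$. If $T\in\LL(X,C(L))$,
$\|T\|\le1$, $\|x_0\|=1$, and $\|Tx_0\|>1-\eps^2/2$, then there are $S$ and $u$
with $\|S\|=\|u\|=\|Su\|=1$, $\|u-x_0\|<\eps$, and $\|S-T\|<\eps$.
\item\label{F:Gar} (Garling~\cite{Gar}; see also \cite[Chapter~4]{Pis}) If $X$
has the ARNP, then every $L^1$-bounded $X$-valued Hardy martingale converges in
$L^1$.
\item\label{F:HP} (Haagerup and Pisier~\cite{HP}) The predual $X$ of a von
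Neumann algebra has the ARNP. There is an absolute constant $c>0$ such that
$\|k(0)\|^2+c\|k-k(0)\|_1^2\le\|k\|_1^2$ for every $X$-valued analytic
polynomial $k$, where $\|\cdot\|_1$ is the norm of $L^1(\T,X)$.
\item\label{F:Bis} (Bishop and Glicksberg; see \cite[Chapter~II]{Gam}) If
$f\in C(K)$ and $f|_F\in A|_F$ for every maximal antisymmetric set $F$, then
$f\in A$. For such $F$, every $f\in A|_F$ has an extension in $A$ of norm at most
$2\sup_F|f|$.
\end{enumerate}

Both negative results rest on the next lemma. As in Lindenstrauss's
counterexample~\cite{Lin}, it uses the room left in the far coordinates of a
vector in $c_0$. Here those coordinates are tied conjugate-linearly to the
coordinates on which the operator acts.

\begin{lemma}\label{lem:test}
Let $J\colon Z\to E$ be a conjugate-linear isometric embedding between Banach
spaces, and let $0<\eps<1$. There is an equivalent norm on
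$X=\C\oplus c_0(E)\oplus\ell_1(Z)$ with the following property. Let $A$ be a
uniform algebra such that $\NA(X,A)$ is dense in $\LL(X,A)$. Let
$R\in\LL(Z,A)$ satisfy $\|R\|\le1$, and let $O\subseteq K$ be nonempty and open.
Then there are a nonempty open set $U\subseteq O$ and $P\in\LL(E,A)$ such that
\[
\bigl|(PJz)(s)-\overline{(Rz)(s)}\bigr|\le\eps\|z\|\qquad(z\in Z,\ s\in U).
\]
\end{lemma}

\begin{proof}
Put $\kappa=(\eps/51)^2$. Write the elements of $X$ as $(t,a,b)$, and let
$\|\cdot\|_0$ be the maximum of the three norms, with unit ball $B_0$. Let $ze_j$
denote the sequence with $z$ in position $j\ge1$ and zero elsewhere. Define
real-linear maps $v_j\colon Z\to X$ and a set $G\subseteq B_0$ by
\[
v_j(z)=(0,(Jz)e_j,2^{-j}ze_j),\qquad
G=\Bigl\{(1,0,0)+\sum_{j=1}^n v_j(z_j):n\ge1,\ z_j\in B_Z\Bigr\}.
\]
Give $X$ the norm whose unit ball is the closed convex hull of
$\T G\cup\kappa B_0$. Then $\kappa B_0\subseteq B_X\subseteq B_0$.

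Choose $h$ as in \eqref{eq:peak} with $\delta=1/2$, and put
$T(t,a,b)=th+\kappa\sum_jRb_j$. Choose $S\in\NA(X,A)$ with $\|S-T\|<\kappa^3$.
Then
\begin{equation}\label{eq:close}
\|(S-T)x\|\le\kappa^2\|x\|_0,\qquad \|S(0,0,b)\|\le2\kappa\|b\|.
\end{equation}
Let $S$ attain its norm at $u=(t,a,b)\in B_X$, rotated so that $t\ge0$. Choose
$s_0\in K$ and $\theta\in\T$ with $\theta(Su)(s_0)=\|S\|$. Since
$\|S\|\ge\|S(1,0,0)\|\ge1-\kappa^3$, we have
$t|h(s_0)|\ge1-\kappa-2\kappa^3\ge1-2\kappa$. Thus $t\ge1-2\kappa$ and
$s_0\in O$. Since $a\in c_0(E)$, we can fix $j$ with $\|a_j\|<\kappa$. The set
\[
U=\{s\in O:\re\theta(Su)(s)>\|S\|-\kappa^22^{-j}\}
\]
is open and contains $s_0$. Fix $s\in U$, and put $\ell(x)=\theta(Sx)(s)$ and
$N=\sup_{z\in B_Z}\re\ell(v_j(z))$. We claim that $N\le50\kappa^{3/2}2^{-j}$.

Approximate $u$ by a point $u'=(t',a',b')$ of the convex hull of
$\T G\cup\kappa B_0$, so closely that
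\[
\re t'>1-3\kappa,\qquad \|a'_j\|<\kappa,\qquad
\re\ell(u')>\|S\|-\kappa^22^{-j}.
\]
Write $u'=\sum_i\lambda_ig_i+r$, where $g_i\in G$, $\sum_i|\lambda_i|\le1$, and
$\|r\|_0\le\kappa(1-\sum_i|\lambda_i|)$. Let $y_i\in B_Z$ be the $j$th parameter
of $g_i$. Put $\Lambda=\sum_i\lambda_i$ and $w=\sum_i\overline{\lambda_i}y_i$.
Then $\re\Lambda>1-4\kappa$. Also $Jw=\sum_i\lambda_iJy_i$ is within $\kappa$ of
$a'_j$, so $\|w\|\le2\kappa$. Since
$(\im\lambda)^2\le2|\lambda|(|\lambda|-\re\lambda)$, the Cauchy--Schwarz
inequality gives
$\sum_i|\lambda_i-\overline{\lambda_i}|\le2\sqrt{8\kappa}\le6\sqrt\kappa$.

Let $z\in B_Z$. Replacing every $y_i$ by $z$ gives a point $u''\in B_X$ with
\[
u''-u'=v_j(\overline\Lambda z)-v_j(w)+(0,0,ye_j),\qquad
y=2^{-j}\sum_i(\lambda_i-\overline{\lambda_i})(z-y_i).
\]
We have $\|y\|\le12\sqrt\kappa\,2^{-j}$ and $\re\ell(u''-u')<\kappa^22^{-j}$. By
\eqref{eq:close},
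\[
\re\ell(v_j(\overline\Lambda z))\le\re\ell(v_j(w))+25\kappa^{3/2}2^{-j}.
\]
The supremum over $z$ gives $|\Lambda|N\le2\kappa N+25\kappa^{3/2}2^{-j}$. Since
$|\Lambda|-2\kappa\ge1/2$, the claim follows.

Define $Q\in\LL(E,A)$ by $Qe=2^j\kappa^{-1}S(0,e\,e_j,0)$, which does not depend
on $s$. The claim and \eqref{eq:close} give
\[
\re\bigl[\theta(QJz)(s)+\overline\theta\,\overline{(Rz)(s)}\bigr]
=\re\theta\bigl[(QJz)(s)+(Rz)(s)\bigr]\le(50\sqrt\kappa+\kappa)\|z\|\le\eps\|z\|.
\]
The first bracket is conjugate-linear in $z$, so its modulus satisfies the same
bound. Take $P=-\theta^2Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:H}}\label{sec:H}

Fix a Banach space $X$, an operator $T\in\LL(X,H^\infty)$ with $\|T\|=1$, and
$0<\eps<1$. Let $\mathcal S$ be the set of all $S\in\LL(X,H^\infty)$ with
$\|S\|\le1$ and $\|S-T\|\le\eps$. We measure the failure of norm attainment in
two ways.

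\begin{definition}
For $u\in X$ and $z\in\D$, put
\[
d(z,u)=\|u\|-\re(Tu)(z),\qquad
\gamma(u)=\|u\|-\sup\{\re(Su)(w):S\in\mathcal S,\ w\in\D\}.
\]
\end{definition}

Both functions are nonnegative, and $\gamma$ is $2$-Lipschitz and positively
homogeneous. We first show that it suffices to find a nonzero vector at which
$\gamma$ vanishes. The proof uses functions with values in a Stolz region, as
in~\cite{CGK}.

\begin{lemma}\label{lem:patch}
If $\|u\|=1$ and $\gamma(u)=0$, then there is $S\in\LL(X,H^\infty)$ with
$\|S\|=\|Su\|=1$ and $\|S-T\|\le3\eps$.
\end{lemma}

\begin{proof}
Choose $S_n\in\mathcal S$ and $z_n\in\D$ with $\re(S_nu)(z_n)\to1$. Closed balls
of $\LL(X,H^\infty)$ are compact for pointwise convergence on $X\times\D$, by the
theorems of Montel and Tychonoff. If a subsequence of $(z_n)$ converges to
$z\in\D$, then equicontinuity gives a cluster point $S\in\mathcal S$ with
$(Su)(z)=1$, and we are done. So assume that $|z_n|\to1$.

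Put $\eps_n=2^{-n}\eps$ and $\Omega_n=\{w:|w|+(1-\eps_n)|1-w|<1\}$. This is a
convex open subset of $\D$ containing $[0,1)$. After passing to a subsequence of
$(S_n,z_n)$, there are analytic maps $\varphi_n\colon\D\to\Omega_n$ with
\[
|1-\varphi_n(z_n)|<\eps_n,\qquad |\varphi_n(z_i)|<\eps_n\quad(i<n).
\]
Indeed, suppose that $z_1,\dots,z_{n-1}$ have been selected. Take a Riemann map
$\rho\colon\D\to\Omega_n$ with $\rho(0)=0$, and $a\in\D$ with
$|1-\rho(a)|<\eps_n$. Choose $N\ge1$ with $|z_i|^N<\eps_n$ for $i<n$, and then
select $z_n$ with $|z_n|^N>|a|$. By the Schwarz lemma,
$\varphi_n(w)=\rho(a(w/z_n)^N)$ has the required properties.

Define $R_0=T$ and $R_n=\varphi_nS_n+(1-\eps_n)(1-\varphi_n)R_{n-1}$. Then
$\|R_n\|\le1$, and
\[
R_n-T=\varphi_n(S_n-T)+(1-\eps_n)(1-\varphi_n)(R_{n-1}-T)-\eps_n(1-\varphi_n)T.
\]
Hence $\|R_n-T\|\le\max\{\eps,\|R_{n-1}-T\|\}+2\eps_n$, and so
$\|R_n-T\|\le3\eps$ for all $n$. Moreover,
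\[
|(R_iu-S_iu)(z_i)|\le2\eps_i,\qquad
|(R_nu-R_{n-1}u)(z_i)|\le3\eps_n\quad(n>i).
\]
A cluster point $S$ of $(R_n)$ therefore satisfies $\|S\|\le1$,
$\|S-T\|\le3\eps$, and $|(Su-S_iu)(z_i)|\le5\eps_i$. Thus $\|Su\|=1$.
\end{proof}

The next lemma shows that the defect $d$ can be lowered by about $\gamma(u)$ by
moving along an analytic disc centered at $u$ and making a correction.

\begin{lemma}\label{lem:step}
Let $z\in\D$, $u\in X$, and $\eta>0$. There are an $X$-valued analytic polynomial
$k$ with $k(0)=u$ and simple functions $z'\colon\T\to\D$ and $u'\colon\T\to X$
such that
\begin{align}
\int d(z',u')\,dm+\eps\|u'-k\|_1+\gamma(u)&\le d(z,u)+\eta,\label{eq:s1}\\
\|u'\|_1&\le\|u\|+\|u'-k\|_1+\eta.\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
Composition with an automorphism of $\D$ is a surjective isometry of $H^\infty$.
Applying it to $T$ does not change $\gamma$, so we may assume that $z=0$.

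We identify $\LL(X,L^\infty)$ isometrically with $L^1(\T,X)^*$, so that $S$
corresponds to the functional $f\otimes x\mapsto\int f\,Sx\,dm$. Let
$\mathcal P_0$ be the space of $X$-valued analytic polynomials vanishing at $0$.
An operator takes values in $H^\infty$ exactly when its functional vanishes on
$\mathcal P_0$. Let $\lambda$ be the functional of $T$. For $w\in L^1(\T,X)$, put
\[
q(w)=\inf\bigl\{\|v\|_1+\re\lambda(w-v)+\eps\|w+k_0-v\|_1:
v\in L^1(\T,X),\ k_0\in\mathcal P_0\bigr\}.
\]
Since $q\ge\re\lambda$, the function $q$ is finite and sublinear. It satisfies
$q(w)\le\|w\|_1$ and $q(w)\le\re\lambda(w)+\eps\|w\|_1$, and $q\le0$ on
$\mathcal P_0$.

Regard $u$ as a constant function. By the Hahn--Banach theorem, there is a
complex-linear functional $\Lambda$ with $\re\Lambda\le q$ and
$\re\Lambda(u)=q(u)$. Then $\|\Lambda\|\le1$, $\|\Lambda-\lambda\|\le\eps$, and
$\Lambda$ vanishes on $\mathcal P_0$. So $\Lambda$ corresponds to some
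$S\in\mathcal S$, and $q(u)=\re(Su)(0)\le\|u\|-\gamma(u)$. We can therefore
choose $k\in u+\mathcal P_0$ and a simple function $u'$ with
\[
\|u'\|_1+\re\lambda(k-u')+\eps\|k-u'\|_1<\|u\|-\gamma(u)+\eta/2.
\]
As $\|\lambda\|\le1$, this gives \eqref{eq:s2}.

For each of the finitely many values $x$ of $u'$, the continuous functions
$\zeta\mapsto(Tx)(r\zeta)$ converge to $Tx$ in $L^1$ as $r\to1$. Taking $r$ near
$1$ and approximating $\zeta\mapsto r\zeta$ uniformly by a simple function $z'$,
we obtain
\[
\Bigl|\int(Tu'(\zeta))(z'(\zeta))\,dm(\zeta)-\lambda(u')\Bigr|<\eta/2.
\]
Since $\lambda(k)=(Tu)(0)$, inequality \eqref{eq:s1} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
(i) Let $0<\eta<\eps/2$. Choose $z_0\in\D$ and a unit vector $u_0$ with
$d(z_0,u_0)<\eta$. We define simple functions $z_n,u_n$ of
$(\zeta_1,\dots,\zeta_n)$ recursively. On each set where $(z_{n-1},u_{n-1})$ is
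constant, apply Lemma~\ref{lem:step} in the variable $\zeta_n$ with tolerance
$2^{-n}\eta$. This gives $z_n$, $u_n$, and a function $k_n$ that is an analytic
polynomial in $\zeta_n$ with constant term $u_{n-1}$. Summing \eqref{eq:s1}, we
get
\begin{equation}\label{eq:sum}
\eps\sum_{n\ge1}\EE\|u_n-k_n\|+\sum_{n\ge0}\EE\gamma(u_n)\le2\eta.
\end{equation}
The sequence $M_n=u_0+\sum_{j=1}^n(k_j-u_{j-1})$ is a Hardy martingale, and
$u_n-M_n=\sum_{j=1}^n(u_j-k_j)$. By \eqref{eq:s2} and \eqref{eq:sum},
\begin{equation}\label{eq:bound}
\EE\|u_n-M_n\|\le2\eta/\eps,\qquad
\EE\|u_n\|\le1+\eta+2\eta/\eps,\qquad
\EE\|M_n\|\le1+5\eta/\eps.
\end{equation}

By \ref{F:Gar}, $(M_n)$ converges in $L^1$. By \eqref{eq:sum}, so does
$(u_n-M_n)$. Let $u_\infty$ be the $L^1$-limit of $(u_n)$. Since $\gamma$ is
Lipschitz and $\EE\gamma(u_n)\to0$, we have $\gamma(u_\infty)=0$ almost surely.
Since $\EE M_n=u_0$, we also have $\|\EE u_\infty-u_0\|\le2\eta/\eps<1$. Hence
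$u_\infty$ is nonzero with positive probability. Normalizing one of its values
gives a unit vector $u$ with $\gamma(u)=0$. By Lemma~\ref{lem:patch}, $T$ is
within $3\eps$ of $\NA(X,H^\infty)$.

(ii) Suppose that $\|x_0\|=1$ and $\|Tx_0\|>1-\eta$. Choose $\theta\in\T$ and
$z_0\in\D$ such that $u_0=\theta x_0$ satisfies $d(z_0,u_0)<\eta$. Since $X$ has
the ARNP by \ref{F:HP}, the construction above applies. We claim that
\begin{equation}\label{eq:HP}
1+c\bigl(\EE\|M_n-u_0\|\bigr)^2\le\bigl(\EE\|M_n\|\bigr)^2.
\end{equation}
The function $M_n-u_0$ is a finite sum of terms
$a(\zeta_1,\dots,\zeta_{j-1})\zeta_j^l$ with $l\ge1$. By approximation in $L^1$,
it suffices to prove \eqref{eq:HP} when the coefficients $a$ are trigonometric
polynomials. If the positive integers $N_1,\dots,N_n$ increase fast enough, then
for every $(\xi_1,\dots,\xi_n)\in\T^n$ the function
$\zeta\mapsto M_n(\xi_1\zeta^{N_1},\dots,\xi_n\zeta^{N_n})$ is an analytic
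polynomial with constant term $u_0$. Apply \ref{F:HP} to it, take square roots,
and integrate over $\T^n$. The convexity of $t\mapsto(1+ct^2)^{1/2}$ gives
\eqref{eq:HP}.

By \eqref{eq:bound} and \eqref{eq:HP},
\[
\EE\|u_\infty-u_0\|\le c^{-1/2}\bigl((1+5\eta/\eps)^2-1\bigr)^{1/2}+2\eta/\eps.
\]
This is less than $\eps/2$ once $\eta$ is small in terms of $\eps$ alone. Then
some value of $u_\infty$ is a zero of $\gamma$ at distance less than $\eps/2$
from $u_0$. Its normalization $u$ satisfies $\|\overline\theta u-x_0\|<\eps$.
Lemma~\ref{lem:patch} gives $S$ with $\|S\|=\|S(\overline\theta u)\|=1$ and
$\|S-T\|\le3\eps$. Since $\eps$ was arbitrary, $(X,H^\infty)$ has the BPBp.

(iii) Apply Lemma~\ref{lem:test} with $Z=E=\ell_1$, with $J$ the coordinatewise
conjugation, and with $\eps=1/2$. The resulting space
$X=\C\oplus c_0(\ell_1)\oplus\ell_1(\ell_1)$ is isomorphic to $c_0(\ell_1)$.
Suppose that $\NA(X,H^\infty)$ is dense. Let $R\colon\ell_1\to H^\infty$ send the
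$n$th unit vector to $\zeta^n$, and take $O=K$.

Since $K$ is the spectrum of $L^\infty$, the set $U$ given by the lemma contains
a clopen set corresponding to a measurable set $F\subseteq\T$ with $m(F)>0$. The
images under $P$ of the unit vectors form a bounded sequence $(g_n)$ in
$H^\infty$ with $|g_n-\overline\zeta{}^n|\le1/2$ almost everywhere on $F$. Hence
$\re\int_F\zeta^ng_n\,dm\ge m(F)/2$ for all $n$. On the other hand, Parseval's
identity gives
\[
\Bigl|\int_F\zeta^ng_n\,dm\Bigr|\le
\|g_n\|_\infty\Bigl(\sum_{l\ge n}|\widehat{1_F}(l)|^2\Bigr)^{1/2}\longrightarrow0.
\]
This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

A general uniform algebra need not have any analytic structure, so the last
argument has to be replaced. We use a local Stone--Weierstrass theorem in which
conjugates are approximated only up to a fixed error. It is related to the
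theorem of Bade and Curtis~\cite{BC} on approximately normal algebras.

\begin{lemma}\label{lem:SW}
There is an absolute constant $\eps_0>0$ with the following property. Let $A$ be
a uniform algebra, let $U\subseteq K$ be nonempty and open, and let $M>0$.
Suppose that for each $f\in A$ there is $g\in A$ with $\|g\|\le M\|f\|$ and
$|g-\overline f|\le\eps_0\|f\|$ on $U$. Then $C_0(V)\subseteq A$ for some
nonempty open set $V\subseteq U$.
\end{lemma}

\begin{proof}
Let $\Delta=\{z\in\C:|z|\le2\}$ and $\omega(z)=|z(1-z)|$, so that $\omega\le6$ on
$\Delta$. For $1\le i\le4$, choose a continuous function
$\psi_i\colon\Delta\to[0,1]$ that equals $0$ for $|z|\le(i+1)/8$ and equals $1$
for $|z|\ge(i+2)/8$. For each $z$, at most one $i$ satisfies $0<\psi_i(z)<1$. In
that case $1/4\le|z|\le3/4$, so $\omega(z)\ge3/16$. Therefore
\begin{equation}\label{eq:psi}
\sum_{i=1}^4\omega(\psi_i(z))\le\tfrac43\,\omega(z)\qquad(z\in\Delta).
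\end{equation}
Since $1-3z^2+2z^3=(1-z)^2(1+2z)$, the function
\[
\chi_i(z)=\frac{\psi_i(z)-3z^2+2z^3}{z^2(1-z)^2}
\]
extends continuously to $\Delta$. By the Stone--Weierstrass theorem, there are
polynomials $p_i$ in two variables and $\eps_0>0$ such that
$|p_i(z,w)-\chi_i(z)|\le1/180$ whenever $z\in\Delta$ and
$|w-\overline z|\le2\eps_0$. For such $z$ and $w$, the polynomials
\[
q_i(z,w)=3z^2-2z^3+z^2(1-z)^2p_i(z,w)
\]
satisfy $|q_i(z,w)-\psi_i(z)|\le\omega(z)/30$. Since $z^2$ divides $q_i$, there
is $\delta\in(0,1/4]$ such that $|q_i(z,w)|\le|z|/40$ for $|z|\le\delta$ and
$|w|\le2M$. Put
\[
\mathcal K=\{k\in A:\|k\|\le2,\ |k|\le\delta\text{ on }K\setminus U\}.
\]

\emph{Claim.} For each $k\in\mathcal K$ there is $x\in A$ with $0\le x\le1$ such
that $x=0$ where $|k|\le1/4$ and $x=1$ where $|1-k|\le1/4$.

Choose $g$ for $k$ as in the hypothesis, and put $k_i=q_i(k,g)\in A$. On
$K\setminus U$ we have $\psi_i(k)=0$ and $|k_i|\le|k|/40\le\omega(k)/30$. Hence
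\begin{equation}\label{eq:ki}
|k_i-\psi_i(k)|\le\omega(k)/30\qquad\text{on all of }K,
\end{equation}
and $k_i\in\mathcal K$. The function $\omega$ is $5$-Lipschitz on $\Delta$, and
$|\psi_i(z)-z|/\omega(z)$ is bounded on $\Delta\setminus\{0,1\}$. So
\eqref{eq:psi} and \eqref{eq:ki} give, pointwise on $K$,
\begin{equation}\label{eq:half}
\frac14\sum_{i=1}^4\omega(k_i)\le\Bigl(\frac13+\frac16\Bigr)\omega(k)
=\frac12\,\omega(k),\qquad |k_i-k|\le C\omega(k),
\end{equation}
with an absolute constant $C$. It also follows from \eqref{eq:ki} that
$|k_i|\le|k|/2$ where $|k|\le1/4$, and that $|1-k_i|\le|1-k|/2$ where
$|1-k|\le1/4$.

Repeating this step, we obtain $k_\sigma\in\mathcal K$ for
$\sigma\in\{1,2,3,4\}^n$. Let $x_n=4^{-n}\sum_\sigma k_\sigma$. By
\eqref{eq:half},
\[
4^{-n}\sum_\sigma\omega(k_\sigma)\le6\cdot2^{-n},\qquad
\|x_{n+1}-x_n\|\le6C\,2^{-n}.
\]
Thus $(x_n)$ converges uniformly to some $x\in A$. Since
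$\dist(z,\{0,1\})\le2\omega(z)$, the values of $x_n$ lie within $12\cdot2^{-n}$
of $[0,1]$. Hence $0\le x\le1$. The two contraction estimates after
\eqref{eq:half} give the stated values of $x$, and the claim is proved.

Choose $h$ as in \eqref{eq:peak} for $U$ and $\delta$, and let
$V=\{s\in K:|1-h(s)|<1/4\}$. This is a nonempty open subset of $U$. The claim
gives $x\in A$ with $0\le x\le1$, $x=1$ on $V$, and $x=0$ on $K\setminus U$.

Let $F$ be a maximal antisymmetric set that meets $V$. Then $x=1$ on $F$.
Suppose that $F$ has more than one point. Normalizing a nonconstant element of
$A|_F$, we find $f\in A|_F$ and $s,t\in F$ with $f(s)=\sup_F|f|=1$ and
$f(t)\ne1$. Replacing $f$ by a power of $(1+f)/2$, we may assume that
$|f(t)|\le1/4$. By \ref{F:Bis}, $f$ extends to $\widetilde f\in A$ of norm at
most $2$. Then $x\widetilde f\in\mathcal K$. The claim yields a real function in
$A$ that equals $1$ at $s$ and $0$ at $t$, which contradicts antisymmetry.

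So every maximal antisymmetric set is a singleton or is disjoint from $V$. Each
function in $C_0(V)$ is therefore constant on these sets, and belongs to $A$ by
\ref{F:Bis}.
\end{proof}

The last lemma is a local version of Amir's theorem~\cite{Amir} that $K$ has a
dense open extremally disconnected subset when $C(K)$ is injective.

\begin{lemma}\label{lem:ED}
Let $K$ be a compact Hausdorff space and let $V\subseteq K$ be nonempty and open.
Suppose that $P\in\LL(\ell_\infty(K),C(K))$ satisfies $|Pf-f|\le\|f\|/2$ on $V$
for every $f\in C_0(V)$. Then $V$ contains a nonempty clopen extremally
disconnected subset of $K$.
\end{lemma}

\begin{proof}
For $s\in K$ and $G\subseteq K$, let $\nu(s,G)$ be the supremum of $|(Pf)(s)|$
over all $f\in B_{\ell_\infty(K)}$ that vanish outside $G$. This quantity is
bounded by $\|P\|$, finitely additive in $G$, and lower semicontinuous in $s$. By
Urysohn's lemma, $\nu(s,G)\ge1/2$ if $G$ is open and $s\in G\subseteq V$.

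For nonempty open $G\subseteq V$, put $N(G)=\sup_{s\in G}\nu(s,G)$. Choose a
nonempty open set $W\subseteq V$ with $N(W)<\inf_GN(G)+1/8$. Suppose that
disjoint open sets $G_1,G_2\subseteq W$ have a common closure point $s\in W$. For
each open neighborhood $H$ of $s$, there is $t\in H\cap G_1$ with
$\nu(t,H\cap G_1)>N(W)-1/8$. Then $\nu(t,W\setminus G_1)<1/8$. Lower
semicontinuity gives $\nu(s,W\setminus G_1)\le1/8$, and the same holds for $G_2$.
Hence $\nu(s,W)\le1/4$, a contradiction.

Now let $G$ be open with $\overline G\subseteq W$. Applying what we have proved
to $G$ and $W\setminus\overline G$, we see that $\overline G$ is open. For any
nonempty such $G$, the set $\overline G$ is therefore clopen and extremally
disconnected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The BPBp implies density, so (ii) implies (i).

Assume (i), and let $O\subseteq K$ be nonempty and open. Apply
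Lemma~\ref{lem:test} with $Z=A$, $E=\ell_\infty(K)$, $Jf=\overline f$, $R$ the
identity, and $\eps=\min\{\eps_0,1/2\}$. We obtain a nonempty open set
$U\subseteq O$ and $P\in\LL(\ell_\infty(K),A)$ such that
\[
|P\overline f-\overline f|\le\eps\|f\|\quad\text{on }U\qquad(f\in A).
\]
Lemma~\ref{lem:SW}, with $g=P\overline f$, gives a nonempty open set
$V\subseteq U$ with $C_0(V)\subseteq A$. Since $C_0(V)$ is closed under
conjugation, $P$ satisfies the hypothesis of Lemma~\ref{lem:ED}. So $V$ contains
a nonempty clopen extremally disconnected set $L$, and
$C(L)\subseteq C_0(V)\subseteq A$. This proves (iii).

Assume (iii). Let $T\in\LL(X,A)$ and $x_0\in X$ satisfy $\|T\|=\|x_0\|=1$ and
$\|Tx_0\|>1-\eps^2/2$. Choose $L$ as in (iii) inside the open set where
$|Tx_0|>1-\eps^2/2$. Apply \ref{F:ADLM} to the operator $x\mapsto(Tx)|_L$ to
obtain $S_L\in\LL(X,C(L))$ and a unit vector $u$ with $\|u-x_0\|<\eps$. The
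operator $Sx=S_Lx+(1-1_L)Tx$ takes values in $A$. Its two terms have disjoint
supports, so $\|S\|=\|Su\|=1$ and $\|S-T\|<\eps$. This proves (ii).
\end{proof}

\begin{remark}
The domain in Theorem~\ref{thm:H}(iii) lies close to all the positive cases. It
is isomorphic to a $c_0$-sum of copies of $\ell_1$. Density into $H^\infty$ holds
for every renorming of $\ell_1$ by Theorem~\ref{thm:H}(i), and for every
renorming of $c_0$ by~\cite{CGK}, since $c_0$ is Asplund. The second fact shows
that the ARNP is not necessary for density, and we do not characterize the
domains for which density holds. Finally, by \ref{F:ADLM}, every operator from
this domain into $H^\infty$ is a limit of norm-attaining operators into
$L^\infty$. The failure in Theorem~\ref{thm:H}(iii) is thus due entirely to the
requirement that the approximating operators take analytic values.
\end{remark}

\begin{thebibliography}{AAGM08}

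\bibitem[AAGM08]{AAGM}
M.~D. Acosta, R.~M. Aron, D.~Garc\'ia, and M.~Maestre,
\emph{The Bishop--Phelps--Bollob\'as theorem for operators},
J. Funct. Anal. \textbf{254} (2008), 2780--2799.

\bibitem[ACGM11]{ACGM}
R.~M. Aron, Y.~S. Choi, D.~Garc\'ia, and M.~Maestre,
\emph{The Bishop--Phelps--Bollob\'as theorem for
$\mathcal L(L_1(\mu),L_\infty[0,1])$},
Adv. Math. \textbf{228} (2011), 617--628.

\bibitem[ACK11]{ACK}
R.~M. Aron, B.~Cascales, and O.~Kozhushkina,
\emph{The Bishop--Phelps--Bollob\'as theorem and Asplund operators},
Proc. Amer. Math. Soc. \textbf{139} (2011), 3553--3560.

\bibitem[ADLM26]{ADLM}
T.~Amrutam, P.~Dey, C.~Liu, and Monika,
\emph{The Bishop--Phelps--Bollob\'as property for extremally disconnected ranges},
arXiv:2606.12080 (2026).

\bibitem[Ami64]{Amir}
D.~Amir,
\emph{Projections onto continuous function spaces},
Proc. Amer. Math. Soc. \textbf{15} (1964), 396--402.

\bibitem[BC66]{BC}
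W.~G. Bade and P.~C. Curtis, Jr.,
\emph{Embedding theorems for commutative Banach algebras},
Pacific J. Math. \textbf{18} (1966), 391--409.

\bibitem[BD82]{BD}
A.~V. Bukhvalov and A.~A. Danilevich,
\emph{Boundary properties of analytic and harmonic functions with values in
Banach space},
Math. Notes \textbf{31} (1982), 104--110.

\bibitem[BDSS23]{BDSS}
N.~Bala, K.~Dhara, J.~Sarkar, and A.~Sensarma,
\emph{A Bishop--Phelps--Bollob\'as theorem for bounded analytic functions},
J. Funct. Anal. \textbf{284} (2023), 109834.

\bibitem[Bol70]{Bol}
B.~Bollob\'as,
\emph{An extension to the theorem of Bishop and Phelps},
Bull. London Math. Soc. \textbf{2} (1970), 181--182.

\bibitem[Bou77]{Bou}
J.~Bourgain,
\emph{On dentability and the Bishop--Phelps property},
Israel J. Math. \textbf{28} (1977), 265--271.

\bibitem[BP61]{BP}
E.~Bishop and R.~R. Phelps,
\emph{A proof that every Banach space is subreflexive},
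Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

\bibitem[CGK13]{CGK}
B.~Cascales, A.~J. Guirao, and V.~Kadets,
\emph{A Bishop--Phelps--Bollob\'as type theorem for uniform algebras},
Adv. Math. \textbf{240} (2013), 370--382.

\bibitem[FP98]{FP}
C.~Finet and R.~Pay\'a,
\emph{Norm attaining operators from $L_1$ into $L_\infty$},
Israel J. Math. \textbf{108} (1998), 139--143.

\bibitem[Gam69]{Gam}
T.~W. Gamelin,
\emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem[Gar88]{Gar}
D.~J.~H. Garling,
\emph{On martingales with values in a complex Banach space},
Math. Proc. Cambridge Philos. Soc. \textbf{104} (1988), 399--406.

\bibitem[GLM89]{GLM}
N.~Ghoussoub, J.~Lindenstrauss, and B.~Maurey,
\emph{Analytic martingales and plurisubharmonic barriers in complex Banach spaces},
Contemp. Math. \textbf{85} (1989), 111--130.

\bibitem[HP89]{HP}
U.~Haagerup and G.~Pisier,
\emph{Factorization of analytic functions with values in non-commutative
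$L_1$-spaces and applications},
Canad. J. Math. \textbf{41} (1989), 882--906.

\bibitem[Lin63]{Lin}
J.~Lindenstrauss,
\emph{On operators which attain their norm},
Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem[Pis16]{Pis}
G.~Pisier,
\emph{Martingales in Banach Spaces}, Cambridge University Press, 2016.

\bibitem[Sch83]{Sch}
W.~Schachermayer,
\emph{Norm attaining operators on some classical Banach spaces},
Pacific J. Math. \textbf{105} (1983), 427--438.

\end{thebibliography}

\end{document}
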